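# Threshold of Directed Percolation with Arbitrary Anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the critical number of bonds per site, $B_c$, for directed percolation on random sites. Nguyen and Canessa found by simulation that $B_c\approx2.8$ for semi-elliptical bonding regions with axis ratio $1\le\mu\le8$. We treat regions of arbitrary shape, possibly varying at random from site to site, in any dimension $d\ge2$. We prove that
$$1+\mathcal E/6\le B_c\le 1+C\sqrt{\mathcal E},$$
where $\mathcal E\le1$ is the additive energy of the region, an affine invariant, and $C$ is an absolute constant. Both exponents are optimal. For semi-ellipses with a fluctuating ratio $\mu$, we determine $B_c-1$ up to absolute constants for every bounded distribution of $\ln\mu$.

## I. Introduction

Percolation thresholds on random sites are naturally expressed through the mean number $B_c$ of bonds per site. Sinai's theorem states that $B_c$ is unchanged by a linear deformation of the bonding region [1]. Nguyen and Canessa [2] observed this invariance numerically for directed percolation (DP) with semi-ellipses. The theorem does not compare regions that are not linear images of one another. Nor does it apply when the anisotropy differs from site to site.

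For such problems, $B_c$ is known to approach 1 in spread-out limits [3,4], with rates for particular lattice families [5,6]. The closest work is that of Balister, Bollobás and Walters [7]. They showed that any mean out-degree above 1 gives directed percolation when the random regions overlap sufficiently little. Their condition is a sufficient one, and it also covers regions not confined to a half-space. Recently Hartarsky, Severo and Teixeira [8] proved a universal bound $p_c\le C/\Delta$ for transitive graphs of degree $\Delta$ and superlinear growth (see also [9]). That result concerns independent unoriented bonds and gives no rate of approach to the mean-field value.

In this work we bound $B_c$ from both sides by a single affine invariant $\mathcal E$, for all directed bonding regions at once. Apart from boundedness, we assume nothing about their shape, and no constant depends on their diameter or on the dimension. It follows that $B_c$ is universally bounded, and that $B_c\to1$ if and only if $\mathcal E\to0$. We also obtain the optimal rates in this equivalence.

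The proof uses Halász's Fourier level sets [10], the outlier-removal procedure of [11], second moments of oriented paths [12], and a block construction [13] (compare [6]). The new step is Lemma 1. It shows that, at each scale, either the steps are regular enough for a block construction or collisions between paths become much rarer.

Section II defines the model and its invariants. Section III states and proves the results and discusses their consequences.

## II. The Model

Let $d\ge2$, and let $t$ be the first, or longitudinal, coordinate on $\mathbb R^d$. A *bonding rule* is a random measurable set $K\subset\{t>0\}$ of volume 1, contained in some fixed ball. The set may be deterministic.

Sites form a Poisson process of density $B$. Each site $x$ carries an independent copy $K_x$ of $K$, and there is a bond $x\to x'$ when $x'-x\in K_x$. Thus $B$ is the mean number of bonds leaving a site. The threshold $B_c$ is the infimum of those $B$ for which a site added at the origin starts an infinite path with positive probability.

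Let $f(v)=\mathbb P(v\in K)$. This is a probability density bounded by 1, and we write $f(S)=\int_Sf$. Define
$$
\mathcal E=\mathbb E\|1_K*f\|_2^2,\qquad \mathcal T=\mathbb E\langle 1_K,1_K*f\rangle, \tag{2.1}
$$
$$
a_r=\|f^{*r}\|_2^2,\qquad \sigma_m=\sum_{r=2}^m\sqrt{a_r}. \tag{2.2}
$$
Suppose $K$ is fixed and $v_1,v_2,v_3$ are independent and uniform in $K$. Then $\mathcal E=\mathbb P(v_1+v_2-v_3\in K)$ is the normalized additive energy, and $\mathcal T=\mathbb P(v_1+v_2\in K)$ is the triangle density. In general $a_r$ is nonincreasing, and the Jensen and Cauchy–Schwarz inequalities give
$$
0<a_2\le\mathcal E\le1,\qquad \mathcal T\le\sqrt{\mathcal E}. \tag{2.3}
$$

A linear map of determinant $\pm1$ preserves the Poisson process and maps the graph onto that of the deformed rule. It therefore preserves $B_c$, as well as the quantities (2.1) and (2.2). This is Sinai's argument.

In [2], $K$ is a semi-ellipse with axis ratio $\mu$, and the map $(t,y)\mapsto(t/\sqrt\mu,y\sqrt\mu)$ turns it into a half-disc. So the invariance observed there is exact for all $\mu>0$. The map is bi-Lipschitz and rescales $t$ by a constant. Hence it also preserves the mass–radius dimension of the critical cluster and the exponent $\nu_\parallel$, whenever these exist. It does distort the simulation box, and the drift of the measured $\nu$ with $\mu$ in [2] cannot be a bulk effect. We claim no novelty for these observations.

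Below, $C$ denotes an absolute constant that may change from line to line. Expected numbers of paths are computed with the Mecke formula [14].

## III. Results and Discussion

**Theorem 1.** *For every $d\ge2$ and every bonding rule,*
$$
1+\mathcal E/6\le B_c\le1+C\sqrt{\mathcal E}. \tag{3.1}
$$
*Moreover, for every integer $m\ge1000$,*
$$
1+\mathcal T/2\le B_c\le1+C\left(\mathcal T+\mathcal E+\sigma_m^2+1/m\right). \tag{3.2}
$$
*Neither power of $\mathcal E$ in (3.1) can be improved, even for $d=2$.*

**Theorem 2.** *Let $K$ be the semi-ellipse of area 1 with a random axis ratio $\mu$, where $\ln\mu$ is bounded. Let $\mu'$ be an independent copy of $\mu$, and put $q=\mathbb P(|\ln\mu-\ln\mu'|\le1)$. Then*
$$
1+q/128\le B_c\le1+Cq. \tag{3.3}
$$

### A. Lower bounds

Put $w=1_K*f$. Then $0\le w\le1$, $\int w=1$, $\mathbb E\int w^2=\mathcal E$ and $\mathbb E\int_Kw=\mathcal T$.

Given sites $x,x'$ and the region $K_x=K$, the number of sites $z$ with $x\to z\to x'$ is Poisson with mean $Bw(x'-x)$. Consider sequences $0=x_0,x_1,\dots,x_j$ in which each term is reached from the previous one by two bonds. The intermediate sites lie in disjoint slabs, so the expected number of such sequences is $\lambda^j$, where
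$$
\lambda=B\,\mathbb E\int(1-e^{-Bw}).
$$
There is no percolation if $\lambda<1$.

The function $(1-e^{-Bw})/w=\int_0^Be^{-sw}ds$ is convex in $w$. Comparing it with its chord on $[0,1]$ gives
$$
1-e^{-Bw}\le Bw-(B-1+e^{-B})w^2 .
$$
Thus $\lambda\le B^2-\mathcal E/e$ for $B\ge1$. At $B=1+\mathcal E/6$ we have $B^2\le1+13\mathcal E/36$, so $\lambda<1$.

If there is an infinite path, König's lemma provides one whose initial segments are shortest paths. We may therefore also require $x_{i+1}-x_i\notin K_{x_i}$. This replaces $\lambda$ by at most $B^2(1-\mathcal T)$, which is less than 1 at $B=1+\mathcal T/2$ when $\mathcal T>0$. Both lower bounds in Theorem 1 follow.

### B. Decay of the overlaps

Write $\hat f(\xi)=\int e^{i\xi\cdot v}f(v)\,dv$, and let $d\xi$ be Lebesgue measure divided by $(2\pi)^d$. Set
$$
\psi(\xi)=1-|\hat f(\xi)|^2=\iint\big[1-\cos\xi\cdot(v-v')\big]f(v)f(v')\,dv\,dv',
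$$
and let $V(\delta)$ be the measure of $\{\psi\le\delta\}$. We have $a_r=\int(1-\psi)^r d\xi$ and
$$
\int_{\psi\le\delta_0}(1-\psi)^r\,d\xi\le\int_0^\infty re^{-r\delta}\,V(\min(\delta,\delta_0))\,d\delta. \tag{3.4}
$$

The function $\sqrt\psi$ is subadditive, because $|1-e^{i(a+b)}|\le|1-e^{ia}|+|1-e^{ib}|$. For $\delta\le1/2$ put $j=\lfloor(2\delta)^{-1/2}\rfloor$. The $j$-fold sumset of the compact set $\{\psi\le\delta\}$ then lies in $\{\psi\le1/2\}$. By the Brunn–Minkowski inequality, $j^dV(\delta)\le V(1/2)\le4a_2$. Since $j^d\ge j^2\ge1/(8\delta)$, we get $V(\delta)\le32\mathcal E\delta$.

The set $\{\psi>1/2\}$ contributes at most $2^{2-r}a_2$ to $a_r$. With (3.4), this gives
$$
a_r\le34\mathcal E/r\quad(r\ge2),\qquad \sigma_m^2\le136\,\mathcal Em. \tag{3.5}
$$

### C. Choice of a scale

Let $S_0$ be a bounded subset of $\{t>0\}$ that almost surely contains $K$. Let $\bar v$ be the vector of the first two coordinates of $v$. For $S\subset S_0$ with $f(S)>0$, define
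$$
M_S=\int_S\bar v\,\bar v^{T}f(v)\,dv,\qquad |v|_S^2=\bar v^TM_S^{-1}\bar v .
$$
The matrix $M_S$ is positive definite, since $f$ is a density. The seminorm $|\cdot|_S$ increases when $S$ shrinks. For every linear function $\ell$ of $\bar v$,
$$
\int_S|v|_S^2f=2,\qquad \ell(v)^2\le|v|_S^2\int_S\ell^2f. \tag{3.6}
$$

Fix $k=100$ and $\Gamma=500$. For an integer $n\ge1000$, put $\tau=36k^2n$. Call $n$ *regular* if some $S\subset S_0$ satisfies
$$
f(S)\ge1-k/n,\qquad |v|_S^2\le\tau\ \text{ for all }v\in S. \tag{3.7}
$$
Every sufficiently large $n$ is regular, with $S=S_0$.

**Lemma 1.** *If $n$ is not regular, then $V(1/n)\le\Gamma^{-3}V(\Gamma/n)$.*

*Proof.* **Removing outliers.** Start from $U_0=S_0$. As long as $f(U_j)\ge1-k/n$, put
$$U_{j+1}=\{v\in U_j:|v|^2_{U_j}\le\tau\}.$$
If this never stopped, the matrices $M_{U_j}$ would converge to that of $\bigcap U_j$, and this intersection would satisfy (3.7). So the mass eventually drops below $1-k/n$.

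As $f$ has no atoms, we can insert into this chain sets $S_0\supset S_1\supset\dots\supset S_k$ with $f(S_i)=1-i/n$. A point of $S_0\setminus S_i$ was discarded from some $U_j\supset S_i$. Hence
$$
|v|_{S_i}>6k\sqrt n\qquad(v\in S_0\setminus S_i). \tag{3.8}
$$
For $1\le i\le k$ define
$$
A_i=\{v\in S_{i-1}\setminus S_i:|v|_{S_{i-1}}\le2\sqrt n\},\qquad A=\{v\in S_k:|v|_{S_k}\le2\sqrt n\}.
$$
These sets are disjoint. By (3.6) and Markov's inequality, $f(A_i)\ge1/(2n)$ and $f(A)\ge1/2$.

**A sum without cancellation.** Take independent points $v_i\in A_i$ and $v_i'\in A$, with densities proportional to $f$. Let $\phi_i(\xi)=\mathbb E\cos\xi\cdot(v_i-v_i')$. Restricting the integral defining $\psi$ to the sets $A_i\times A$ and $A\times A_i$ gives $n\psi\ge\frac12\sum_i(1-\phi_i)$. Since $e^{-x/2}\le1-x/4$ on $[0,2]$,
$$
e^{-n\psi(\xi)}\le\prod_{i=1}^k\left(\tfrac34+\tfrac14\phi_i(\xi)\right)=\mathbb Ee^{i\xi\cdot W},\qquad W=\sum_{i=1}^k\epsilon_i(v_i-v_i').
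$$
Here the $\epsilon_i$ are independent, equal to $0$ with probability $3/4$ and to $\pm1$ with probability $1/8$ each.

Suppose $i$ is the first index with $\epsilon_i\ne0$. In the seminorm $|\cdot|_{S_i}$, the point $v_i$ satisfies (3.8). Each of the fewer than $2k$ other points in the sum has seminorm at most $2\sqrt n$. Therefore
$$
|W|_{S_k}\ge|W|_{S_i}\ge2k\sqrt n .
$$

**Gaussian averaging.** Let $Y$ be a centred Gaussian vector in the first coordinate plane, with covariance $M_{S_k}^{-1}/n$. Then $\mathbb Ee^{iY\cdot v}=\exp(-|v|_{S_k}^2/2n)$. For every $\xi$,
$$
\mathbb P\big(\psi(\xi-Y)\le1/n\big)\le e\,\mathbb Ee^{-|W|_{S_k}^2/2n}\le e\big[(3/4)^k+e^{-2k^2}\big]\le6(3/4)^k. \tag{3.9}
$$
On the other hand, (3.6) gives
$$
\mathbb E\psi(Y)\le\frac{2k}n+\frac1{2n}\iint_{S_k\times S_k}|v-v'|_{S_k}^2f(v)f(v')\le\frac{2k+2}n .
$$
Thus $\psi(Y)\le404/n$ with probability at least $1/2$. On that event, subadditivity shows that $\psi(\xi)\le1/n$ implies $\psi(\xi+Y)\le\Gamma/n$. Integrating over $\xi$ and using (3.9), we obtain
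$$
\tfrac12V(1/n)\le\int_{\psi\le\Gamma/n}\mathbb P\big(\psi(\xi-Y)\le1/n\big)\,d\xi\le6(3/4)^kV(\Gamma/n).
$$
Finally, $12(3/4)^{100}<500^{-3}$. ∎

**Lemma 2.** *For every $m\ge1000$ there is a regular $n\ge m$ such that $\sigma_{\Lambda n}\le C\Lambda\sigma_m$ for all integers $\Lambda\ge1$.*

*Proof.* Put $n_j=\Gamma^jm$, and let $n=n_J$ be the first regular term with $J\ge1$. We have $V(1/m)\le(1-1/m)^{-m}a_m\le3a_m$. Lemma 1 then gives $V(1/n_j)\le3a_m(m/n_j)^3$ for $j<J$. By monotonicity of $V$,
$$
V(\delta)\le Ca_mm^3(\delta^3+n^{-3})\qquad(\delta\le1/m).
$$
For $r\ge m$, the set $\{\psi>1/m\}$ contributes at most $e^{1-r/m}a_m$ to $a_r$. Together with (3.4), this yields $a_r\le Ca_mm^3(r^{-3}+n^{-3})$. Hence
$$
\sum_{m<r\le\Lambda n}\sqrt{a_r}\le C\Lambda m\sqrt{a_m}\le 2C\Lambda\sigma_m,
$$
where the last step uses that $a_r$ is nonincreasing. ∎

### D. Percolation at a regular scale

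**Lemma 3.** *There is an absolute integer $\Lambda$ with the following property. If $n$ is regular, $\sigma=\sigma_{\Lambda n}$ and*
$$
b=\mathcal T+\mathcal E+\sigma^2+1/n,
$$
*then $B_c\le1+Cb$.*

*Proof.* **Step 1: blocks.** Take $S$ as in (3.7), and let $X$ have density $f1_S/f(S)$. By (3.6), $\ell(v)^2\le\tau\,\mathbb E\ell(X)^2$ on $S$ for every linear function $\ell$ of $\bar v$.

Multiply the function $t$ by a constant so that $\mathbb Et(X)=1$, and let $t_*=\sup_St$. Then $t_*^2\le\tau\mathbb Et(X)^2\le\tau t_*$, so $0<t(X)\le\tau$. Choose a linear function $y$ of $\bar v$ with $\mathbb Ey(X)=0$ and $\mathbb Ey(X)^2=1$. Then $|y(X)|\le\sqrt\tau$.

Let $T=\Theta\tau$, where $\Theta$ is a large integer. For $j\ge0$ and $i+j$ even, define disjoint blocks and their entrance windows by
$$
D_{j,i}=\{jT\le t<(j+1)T,\ |y/\sqrt T-i|<1\},
$$
$$
I_{j,i}=\{jT\le t<jT+\tau,\ |y/\sqrt T-i|\le3/4\}.
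$$
Fix one of the two targets $I=I_{1,\pm1}$. Call a sequence $(x_1,\dots,x_r,z)$ *admissible* if all the $x_i$ lie in $D_{0,0}$, $z\in I$, and $T/2\le r\le2T$.

Start a walk with steps distributed as $X$ at a point of $I_{0,0}$, and stop it at the first step $\rho$ at which $t\ge T$. The overshoot is less than $\tau$. Let $\Theta\to\infty$ along any sequence of rules, regular scales and starting points. Chebyshev's inequality gives $\rho/T\to1$ in probability. The steps of $y/\sqrt T$ are bounded by $\Theta^{-1/2}$, so Donsker's theorem for triangular arrays applies.

A Brownian motion started in $[-3/4,3/4]$ has probability bounded below of staying in $(-1,1)$ until time 1 and ending in $(1/4,1)$. The same holds for $(-1,-1/4)$. We can therefore fix absolute constants $\Theta$ and $p_0>0$ such that the stopped walk is always admissible with probability at least $p_0$.

Put $R=2T=\Lambda n$, so that $\Lambda=72k^2\Theta$. A walk with step density $f$ is then admissible with probability at least
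$$
p_0(1-k/n)^{R}\ge p:=p_0e^{-2k\Lambda}. \tag{3.10}
$$

**Step 2: weighted paths.** Let $Q\ge1/p$ be a large absolute constant, chosen below. Set
$$
u=Q^2b,\qquad B=1+(6+Q^3)b .
$$
By (3.10) and Cauchy–Schwarz, $p\le\sigma|I|^{1/2}$. The windows are translates of one another, so each has volume at least $p^2/b\ge1/u$.

Take any bounded $H\subset I_{0,0}$ of volume $1/u$, and put $h=u1_H$. Then $\|h\|_1=1$ and $\|h\|_2^2=u$. For $z\in I$ define
$$
g(z)=\sum B^{-r}h(x_1).
$$
The sum runs over paths of sites $x_1\to\dots\to x_r$ such that $z-x_r\in K_{x_r}$ and $(x_1,\dots,x_r,z)$ is admissible. Any site located in $\{g>0\}$ is reached from a site in $H$. We shall show that this set has volume at least $1/u$ with high probability.

Let $Z=\int_Ig$. The Mecke formula and (3.10) give $\mathbb EZ\ge p$.

**Step 3: the variance.** Since $t$ increases along paths, two paths visit their common sites $z_1,\dots,z_s$ in the same order. In the Mecke formula each common site contributes a factor $B^{-1}$, and each other site a factor 1.

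Put $F=\sum_{j=0}^Rf^{*j}$, where $f^{*0}$ is the Dirac mass. The two pieces leading to $z_1$ have weight at most $(h*F)^2(z_1)$. The two pieces between consecutive common sites have weight at most
$$
\mathbb E\big[(1_K*F)^2\big]=f+\beta,
$$
evaluated at the displacement. The term $f=\mathbb E1_K^2$ corresponds to a *direct link*, in which both paths take a single step. The remainder $\beta\ge0$ corresponds to *indirect links*. Its integral is
$$
\|\beta\|_1=2\sum_{j=1}^R\mathbb E\langle1_K,1_K*f^{*j}\rangle+\mathbb E\Big\|\sum_{j=1}^R1_K*f^{*j}\Big\|_2^2 .
$$

In the first sum, the term $j=1$ equals $\mathcal T$. By Plancherel's formula, the terms $j=2,3$ are each at most $\mathcal E$, and a term with $j\ge4$ is at most $\int|\hat f|^jd\xi\le a_{\lfloor j/2\rfloor}$. The last expectation is at most $(\sqrt{\mathcal E}+\sigma)^2$. Consequently
$$
\|\beta\|_1\le2(\mathcal T+2\mathcal E+2\sigma^2)+2\mathcal E+2\sigma^2\le6b. \tag{3.11}
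$$

We also have $\|h*F\|_2\le2\sqrt u+\sigma\le3\sqrt u$. So the total weight of all pairs of paths, cut at a last common site, is at most
$$
\Xi:=\sum_{s\ge1}B^{-s}\|h*F\|_2^2\,(1+\|\beta\|_1)^{s-1}\le\frac{9u}{B-1-6b}=\frac9Q. \tag{3.12}
$$
Given the region of $z_s$, which has volume 1, the remaining weight of each path is at most a first-exit probability, hence at most 1. Pairs with no common site contribute exactly $(\mathbb EZ)^2$ to $\mathbb EZ^2$. Thus
$$
\operatorname{Var}Z\le9/Q. \tag{3.13}
$$

**Step 4: the endpoints are spread out.** In $\mathbb E\int g^2$, both paths have the same endpoint $z$. Regard it as a final common point, carrying no factor $B^{-1}$.

Consider the maximal run of direct links ending at $z$, which may be empty. Fix its starting point. Runs with $j$ links have total weight at most $B^{-j}$ times the probability that the $f$-walk first enters $\{t\ge T\}$ at step $j$. The sum over $j$ is at most 1. There are three cases.

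1. The run is preceded by an indirect link. By (3.11) and (3.12), this case contributes at most $6b\,\Xi$.

2. The run starts at the first common point, and at least one path takes two or more steps to get there. This case contributes at most
$$\int\big[(h*F)^2-(h+h*f)^2\big]\le4\sqrt u\,\sigma+\sigma^2.$$

3. The run starts at the first common point, and both paths take at most one step to get there. Admissibility forces at least $T/2-1\ge n$ links in the run. This case contributes at most $4uB^{-n}$.

Now $b=u/Q^2$, $\sigma\le\sqrt u/Q$ and $B^n\ge nQ^3b\ge Q^3$. Adding the three contributions gives
$$
\mathbb E\int g^2\le63u/Q. \tag{3.14}
$$
By (3.13) and (3.14), outside an event of probability at most $288/(Qp^2)$ we have both $Z\ge p/2$ and $\int g^2\le p^2u/4$. Cauchy–Schwarz then gives
$$
|\{g>0\}|\ge Z^2\Big/\int g^2\ge1/u .
$$
This holds for both targets simultaneously with probability at least $1-576/(Qp^2)$. The event depends only on the sites in $D_{0,0}$ and their regions.

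**Step 5: iteration.** Call a block *fed* when it has been given a bounded subset of its window of volume $1/u$. Feed $D_{0,0}$ with $H$. When a fed block $D_{j,i}$ succeeds in the sense of Step 4, it feeds both $D_{j+1,i\pm1}$ with subsets of the sets it reaches. If a block receives two such subsets, keep the left one.

The set given to a block depends only on earlier rows, and the blocks are disjoint. Conditionally on the earlier rows, the fed blocks in a row therefore succeed independently, each with probability at least $1-576/(Qp^2)$. So the fed blocks dominate the cluster of the origin in oriented site percolation with this parameter. For an absolute choice of $Q$, that cluster is infinite with positive probability [13].

The set $H$ contains finitely many sites, and all out-degrees are finite. Hence, with positive probability, a site of $H$ starts an infinite path. By the Mecke formula and translation invariance, so does a site added at the origin. Thus $B_c\le1+(6+Q^3)b$. ∎

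Lemmas 2 and 3 give the upper bound in (3.2). Taking $m=\lceil1000/\sqrt{\mathcal E}\rceil$ and using (2.3) and (3.5) gives the upper bound in (3.1).

### E. Fluctuating anisotropy

We now prove Theorem 2. Put $\alpha=\ln\mu$. Let $K_\alpha$ be the semi-ellipse with semi-axes $\sqrt{2/\pi}\,e^{\pm\alpha/2}$, and let $\chi_\alpha$ be its indicator.

If $|\alpha-\alpha'|\le1$, then $K_{\alpha'}\subset2K_\alpha$. By convexity, $\frac12K_\alpha+\frac14K_{\alpha'}\subset K_\alpha$, so $\langle\chi_\alpha,\chi_\alpha*\chi_{\alpha'}\rangle\ge\frac14\cdot\frac1{16}$. Hence $\mathcal T\ge q/64$, and (3.2) gives the lower bound in (3.3).

For the upper bound, enclosing the two regions in rectangles gives
$$
\|\chi_\alpha*\chi_{\alpha'}\|_2^2\le\|\chi_\alpha*\chi_{\alpha'}\|_\infty\le2e^{-|\alpha-\alpha'|/2}. \tag{3.15}
$$
Let $\kappa(\alpha)=\mathbb E_{\alpha'}e^{-|\alpha-\alpha'|/8}$ and $\pi_j=\mathbb P(j\le\alpha<j+1)$. We have $\sum_j\pi_j^2\le q$. Therefore $\pi_j\le\sqrt q$ and $\sum_j\pi_j\pi_{j+l}\le q$ for every $l$. It follows that
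$$
\sup\kappa\le C\sqrt q,\qquad \mathbb E\kappa\le Cq .
$$
By (3.15) and Jensen's inequality, $\mathcal T$, $\mathcal E$ and $a_2$ are all at most $2\mathbb E\kappa\le Cq$.

Next, $\|\chi_\alpha*\chi_{\alpha'}*\chi_{\alpha''}\|_2$ is at most each of $\|\chi_\alpha*\chi_{\alpha'}\|_2$ and $\|\chi_\alpha*\chi_{\alpha''}\|_2$, and hence at most their geometric mean. So
$$
\sqrt{a_3}\le\sqrt2\,\mathbb E\kappa^2\le Cq^{3/2}.
$$
For $m=\lceil1000/q\rceil$ we get $\sigma_m\le\sqrt{a_2}+m\sqrt{a_3}\le C\sqrt q$. The upper bound now follows from (3.2). ∎

### F. Optimality of the exponents

Let $\ln\mu$ be uniform on $[0,s]$, with $s\ge1$. Then $q\ge1/s$. Also $\|\chi_\alpha*f\|_2\le\sqrt2\,\kappa(\alpha)\le23/s$, so $\sqrt{\mathcal E}\le23/s$. By (3.3),
$$
B_c-1\ge\frac1{128s}\ge\frac{\sqrt{\mathcal E}}{2944},
$$
while $\mathcal E\to0$ as $s\to\infty$. The power $1/2$ in (3.1) is therefore optimal.

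For the other power, take $N\ge1000$ and the fixed region
$$
K=\bigcup_{j=1}^N[10^j,10^j+1]\times[0,1],
$$
rescaled to area 1. The sets $K$ and $K+K$ are disjoint, so $\mathcal T=0$.

For $r\le4$, a sum of $r$ powers of ten determines its terms up to order, and the supports belonging to different sums are disjoint. Hence $a_r\le\|f^{*r}\|_\infty\le r!\,N^{1-r}$. This gives $\mathcal E=a_2\le2/N$ and
$$
\sigma_N\le\sqrt{a_2}+\sqrt{a_3}+N\sqrt{a_4}\le CN^{-1/2}.
$$
Cauchy–Schwarz gives $\mathcal E\ge|K|/|K+K|\ge1/(4N)$. Using (3.2) with $m=N$, we find $B_c-1\le C/N\le4C\mathcal E$, while $\mathcal E\to0$ as $N\to\infty$. This completes the proof of Theorem 1. ∎

### G. Discussion

Theorem 1 shows how much of Sinai's invariance survives beyond linear deformations. A fixed convex region in the plane has $\mathcal E\ge|K|/|K+K|=1/4$. All such regions therefore have thresholds in one interval $[25/24,\,1+C]$, and the upper limit holds for every other shape too. In dimension $d$, the sharp Young inequality [15] gives $\|1_K*1_{K'}\|_2\le(16/27)^{d/4}$ for sets of volume 1. Thus
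$$B_c\le1+C(16/27)^{d/4}$$
for every bonding rule.

Our constant $C$ is very large, and the argument does not determine the numerical value $2.8$ for the half-disc. What it determines is the dependence of the threshold on the shape, with the best possible powers of $\mathcal E$.

To conclude, the invariant of Nguyen and Canessa is exact when all sites share one axis ratio, but it does not survive strong disorder in that ratio. Even when every site has a semi-ellipse of the same area, $B_c-1$ is comparable to the probability that two sites have similar ratios. In particular it is of order $1/s$ when $\ln\mu$ is uniform over a range $s\ge1$. This may matter when a single value of $B_c$ is used for hopping conduction in media whose anisotropy varies from one impurity to another.
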